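\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{An exponential improvement for Ramsey lower bounds\\ of bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs with $n$ vertices and maximum degree $\Delta$ have two-color Ramsey number at most $c(\Delta)n$, and the best constant $c(\Delta)$ is now known to be exponential in $\Delta$. Erd\H{o}s's random coloring shows that the base of the exponential is at least $\sqrt2$.

We prove that $\sqrt2$ is not the right base. For all large $\Delta$ and all $n\ge C\Delta$, there is a connected $n$-vertex graph of maximum degree at most $\Delta$ whose Ramsey number is at least $1.47^{\Delta}n$. The coloring is a blow-up of a high-dimensional random geometric graph.
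\end{abstract}

\section{Introduction}

For a graph $H$, let $r(H)$ be the smallest $N$ for which every red/blue coloring of the edges of $K_N$ has a monochromatic copy of $H$. Let $c(\Delta)$ be the supremum of $r(H)/|V(H)|$ over all graphs $H$ of maximum degree at most $\Delta$. Burr and Erd\H{o}s \cite{BE} conjectured in 1975 that $c(\Delta)$ is finite, and Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved this in 1983 using the regularity lemma. The growth of $c(\Delta)$ has been a central problem in graph Ramsey theory ever since. Graham, R\"odl and Ruci\'nski \cite{GRR} showed that $c(\Delta)\le 2^{O(\Delta\log^2\Delta)}$, and Conlon, Fox and Sudakov \cite{CFS} removed one of the logarithms. Very recently, Dragani\'c and Sudakov \cite{DS} removed the other, so that
\[
2^{\Delta/2-o(\Delta)}\le c(\Delta)\le 2^{O(\Delta)}.
\]

The lower bound here comes from applying the 1947 argument of Erd\H{o}s \cite{Erdos} to $H=K_{\Delta+1}$. As far as we know, its base $\sqrt2$ has not been improved for any choice of $H$. For graphs with arbitrarily many vertices, Graham, R\"odl and Ruci\'nski \cite{GRR} constructed examples with $r(H)\ge 2^{\gamma\Delta}|V(H)|$, where $\gamma>0$ is a small absolute constant.

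In two neighboring problems, independent edges have recently been beaten by random geometric graphs. Ma, Shen and Xie \cite{MSX} did this for off-diagonal Ramsey numbers. Campos and Pohoata \cite{CP}, and independently Attwa, L\'opez Vidal and Morris \cite{ALM}, then did it for three or more colors, by inserting a $K_t$-free geometric graph into a blow-up construction of Sawin \cite{Sawin}. Both results depend on the colors playing different roles. In this note, we show that the substitution made in \cite{CP} also improves the lower bound for $c(\Delta)$, where there are only two colors and the same graph is forbidden in each.

Let us first explain where the blow-up enters. The following simple reduction is a version of the one in \cite{GRR}. Brandt \cite{Brandt} had earlier played a clique against an expander in a similar way.

\begin{theorem}\label{thm:reduction}
Let $G$ be a $K_t$-free graph on $M$ vertices, let $b$ be a positive integer, and let $F$ be a graph. Suppose that every map $f\colon V(F)\to V(G)$ whose fibers have size at most $b$ sends some edge of $F$ onto an edge of $G$. Then $r(H)>bM$ for every graph $H$ containing both $K_t$ and $F$.
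\end{theorem}

To see this, replace each vertex of $G$ by a set of $b$ vertices. Color a pair red if it lies over an edge of $G$, and blue otherwise. The red graph is a blow-up of $G$, so it has no $K_t$. A blue copy of $F$ would project to a map with fibers of size at most $b$ that sends no edge onto an edge. Hence neither color contains $H$.

\medskip
\noindent\textbf{Choosing $G$ and $F$.} Suppose that $F$ is a random $t$-regular graph on $m$ vertices and that $G$ is a binomial random graph of density $p$. Heuristically, $G$ is $K_t$-free until $M\approx p^{-t/2}$, while the expected number of offending maps is about $M^m(1-p)^{tm/2}$. This allows
\[
M\approx\min\big\{p^{-t/2},\,(1-p)^{-t/2}\big\}\le 2^{t/2},
\]
which is Erd\H{o}s's base again.

Instead, we let the vertices of $G$ be random vectors in dimension of order $t^2$, and join two of them when their inner product is below a threshold. Cliques then become exponentially less likely than in a binomial graph of the same density. In \cite{MSX,CP}, most of this gain is lost because independent sets become more likely. The point of our construction is that a sparse random graph $F$ profits very little from those correlations. To map into the complement of $G$, it needs a large set of vertices on which $G$ is unusually sparse, and we control such sets by Gaussian isoperimetry. This lets us take the dimension as small as $2t^2/\pi$ and obtain an explicit improvement.

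\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all $\Delta\ge C$ and $n\ge C\Delta$, some connected graph $H$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
\[
r(H)\ \ge\ 1.47^{\Delta}\,n.
\]
In particular, $c(\Delta)\ge 1.47^{\Delta}$ for all large $\Delta$.
\end{theorem}

The theorem covers both arbitrarily large graphs and graphs whose edge density is a positive constant. It does not reach $n=\Delta+1$, so it gives no new bound for $r(K_t)$. The exact exponential growth rate of $c(\Delta)$ also remains open.

\section{The Gaussian random graph model}\label{sec:model}

We use the Gaussian version of the model of \cite{MSX}, due to Hunter, Milojevi\'c and Sudakov \cite{HMS}. Throughout, $\varphi$ and $\Phi$ are the standard normal density and distribution function, logarithms are natural, and asymptotic notation refers to $t\to\infty$.

\begin{definition}[Gaussian random graph $G(M,d,z)$]
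Let $x_1,\dots,x_M$ be independent standard Gaussian vectors in $\R^d$. The graph $G(M,d,z)$ has vertex set $[M]$, and distinct $i,j$ are adjacent when $\langle x_i,x_j\rangle\le z\sqrt d$.
\end{definition}

From now on we fix
\[
d=\lceil 2t^2/\pi\rceil,\qquad z=0.11,\qquad \eta=10^{-4}.
\]
The edge density is then $\Phi(z)+o(1)\approx0.544$. For a graph $G$ on $k$ vertices, let $\nu(G)=1-e(G)/\binom k2$ be its density of non-edges. We need two estimates. The bounds used in \cite{CP} require $d/t^2$ to be large, so we prove ours directly in Section~\ref{sec:estimates}.

\begin{proposition}\label{prop:bounds}
Let $k=k(t)$ satisfy $k/t\to\infty$ and $k\le d$. For all sufficiently large $t$ and every $q\le1$,
\begin{align}
\Pbb\big(G(t,d,z)\text{ is a clique}\big)&\le \exp(-0.39\,t^2),\label{eq:clique}\\[1ex]
\Pbb\big(\nu(G(k,d,z))\ge q\big)&\le \exp\big(-kt\,(q-0.457)\big).\label{eq:sparse}
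\end{align}
\end{proposition}

For comparison, independent edges of the same density would give about $\exp(-0.305\,t^2)$ in \eqref{eq:clique}. From Proposition~\ref{prop:bounds} we will obtain the two graphs required by Theorem~\ref{thm:reduction}.

\begin{theorem}\label{thm:pair}
Let $t\to\infty$ through even integers, and let $m=m(t)$ satisfy $m/t\to\infty$. Set
\[
M=\lfloor e^{0.387t}\rfloor,\qquad b=\lceil m/t^5\rceil .
\]
For all large $t$, there are a $K_t$-free graph $G$ on $[M]$ and a graph $F$ on $[m]$ of maximum degree at most $t$ with the following property: every map $f\colon[m]\to[M]$ whose fibers have size at most $b$ sends some edge of $F$ onto an edge of $G$.
\end{theorem}

Since $e^{0.387}>1.472$, Theorem~\ref{thm:main} is a short step from here. We prove both theorems in Section~\ref{sec:final}.

\section{Bounding cliques and sparse sets in the Gaussian graph}\label{sec:estimates}

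In this section we prove Proposition~\ref{prop:bounds}. For \eqref{eq:clique}, we project out one vector at a time and carry an exponential of the accumulated inner products. This is the induction scheme of \cite{HMS}; see \cite{LN} for another refinement of it. For \eqref{eq:sparse}, we show that a tuple of vectors spanning many non-edges is far from every typical tuple. Isoperimetry has long been used to control edge densities in such graphs, for instance by Feige and Schechtman \cite{FS}.

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
For $\lambda\ge0$, define
\[
\psi(\lambda)=\sup_{v\in\R}\big(\log\Phi(v)-\lambda v\big),
\qquad\text{so that}\qquad
\Phi(v)\le e^{\psi(\lambda)+\lambda v}\quad\text{for all }v.
\]
The Chernoff bound gives $\psi(\lambda)\le\lambda^2/2$. Being finite and convex, $\psi$ is continuous on $(0,\infty)$. Set $R=\varphi(-1/2)/\Phi(-1/2)$. As $\log\Phi$ is concave with derivative $R$ at $-1/2$, we have $\psi(R)=\log\Phi(-1/2)+R/2$.

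\medskip
\noindent\textbf{A recursion for cliques.}
For $1\le r\le t$ and a real array $\theta=(\theta_{ij})$ indexed by the pairs of an $r$-set, let
\[
P_r(\theta)=\Pbb\big(\theta_{ij}+\langle x_i,x_j\rangle/\sqrt d\le z\text{ for all }i<j\big),
\]
where the $r$ vectors $x_i$ are independent standard Gaussians in $\R^{d-t+r}$. The probability in \eqref{eq:clique} is $P_t(0)$. We construct constants $A_r$, independent of $\theta$, such that
\begin{equation}\label{eq:induction}
P_r(\theta)\le A_r\exp\Big(-R\sum_{i<j}\theta_{ij}\Big).
\end{equation}
We may take $A_1=1$. Assume \eqref{eq:induction} for some $r<t$, and consider vectors $x_0,\dots,x_r$ in $\R^{d-t+r+1}$. Put $\rho=|x_0|/\sqrt d$ and $y_j=\langle x_j,x_0\rangle/|x_0|$. Given $x_0$, the numbers $y_1,\dots,y_r$ and the projections of $x_1,\dots,x_r$ to $x_0^\perp$ are all independent standard Gaussians. Applying \eqref{eq:induction} to the projections, with the array $\theta_{ij}+y_iy_j/\sqrt d$, gives
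\begin{equation}\label{eq:step}
P_{r+1}(\theta)\le A_r\exp\Big(-R\sum_{1\le i<j\le r}\theta_{ij}\Big)\,
\E\Bigg[\exp\Big(-\frac{R}{\sqrt d}\sum_{1\le i<j\le r}y_iy_j\Big)\prod_{j=1}^r\one\{\rho y_j\le z-\theta_{0j}\}\Bigg].
\end{equation}
Let $h\in[0,R]$ be a number to be chosen. Expanding $\big(\sum_j y_j+h\sqrt d/R\big)^2\ge0$ shows that
\[
-\frac{R}{\sqrt d}\sum_{i<j}y_iy_j\le\frac{h^2\sqrt d}{2R}+\sum_{j=1}^r\Big(hy_j+\frac{Ry_j^2}{2\sqrt d}\Big).
\]
After this substitution, the expectation in \eqref{eq:step} factorizes over $j$ for each fixed $\rho$. Write $\sigma=(1-R/\sqrt d)^{-1/2}=1+O(1/t)$. For $y\sim N(0,1)$ and any real $w$,
\begin{align*}
\E\Big[e^{hy+Ry^2/(2\sqrt d)}\,\one\{\rho y\le w\}\Big]
&=\sigma e^{\sigma^2h^2/2}\,\Phi\Big(\frac{w}{\rho\sigma}-\sigma h\Big)\\
&\le\sigma\exp\Big(\frac{\sigma^2h^2}{2}+\psi(R\rho\sigma)-R\rho\sigma^2h+Rw\Big),
\end{align*}
where we used the definition of $\psi$ with $\lambda=R\rho\sigma$. Taking $w=z-\theta_{0j}$, we obtain \eqref{eq:induction} for $r+1$, with
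\[
\frac{A_{r+1}}{A_r}=\sigma^r\exp\Big(\frac{h^2\sqrt d}{2R}+\frac{r\sigma^2h^2}{2}+rRz\Big)\,
\E\exp\Big(r\big(\psi(R\rho\sigma)-R\rho\sigma^2h\big)\Big).
\]

The last expectation is at most $\exp\big(r(\psi(R)-Rh)+o(t)\big)$, uniformly in $r$ and $h$. Indeed, on the event $|\rho-1|\le t^{-1/4}$ this bound holds pointwise, by continuity of $\psi$. The variable $d\rho^2$ is chi-squared with between $d-t$ and $d$ degrees of freedom, so the complementary event has probability $e^{-\Omega(t^{3/2})}$. The integrand is always at most $e^{tR^2\rho^2}$, which has second moment $e^{O(t)}$. By Cauchy--Schwarz, the complementary event contributes only $e^{-\Omega(t^{3/2})}$.

We now choose $h=rR/(r+\sqrt d/R)$ and conclude that
\begin{equation}\label{eq:ratio}
\log\frac{A_{r+1}}{A_r}\le r\big(\psi(R)+Rz\big)-\frac{R^2}{2}\cdot\frac{r^2}{r+\sqrt d/R}+o(t).
\end{equation}

\medskip
\noindent\textbf{Evaluating the exponent.}
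Let $s=R\sqrt{\pi/2}$, so that $\sqrt d/R=(1+o(1))t/s$. Summing \eqref{eq:ratio} over $r<t$ yields
\[
\log P_t(0)\le\frac{t^2}{2}\big(\psi(R)+Rz-R^2I\big)+o(t^2),
\qquad
I=\int_0^1\frac{s\tau^2}{1+s\tau}\,d\tau=\frac12-\frac1s+\frac{\log(1+s)}{s^2}.
\]
From $\varphi(-1/2)=0.352065\ldots$ and $\Phi(-1/2)=0.308537\ldots$ we get
\[
R=1.1410\ldots,\qquad s=1.4301\ldots,\qquad I=0.2349\ldots.
\]
Hence $\psi(R)<-0.605$, $Rz<0.126$ and $R^2I>0.305$. It follows that $\log P_t(0)\le-0.392\,t^2+o(t^2)$, which proves \eqref{eq:clique}.

\medskip
\noindent\textbf{Typical tuples.}
We turn to \eqref{eq:sparse}. Let $g_1,\dots,g_k$ be independent standard Gaussians in $\R^d$. For a fixed real $v$, let $B$ be the $k\times k$ matrix with zero diagonal and
\[
B_{ij}=\one\{\langle g_i,g_j\rangle>v\sqrt d\}-\Phi(-v)\qquad(i\ne j).
\]
By the multivariate central limit theorem, the four inner products around a $4$-cycle, divided by $\sqrt d$, converge jointly to independent standard normals. Therefore
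\[
\E\operatorname{tr}B^4=k^4\,\E[B_{12}B_{23}B_{34}B_{41}]+O(k^3)=o(k^4),
\]
and with probability $1-o(1)$ the operator norm of $B$ is $o(k)$. Also, as $k\le d$, a standard Gaussian $k\times d$ matrix has operator norm at most $3\sqrt d$ with probability $1-o(1)$ (see \cite[Theorem II.13]{DSz}).

Thus, for some sequence $\xi=\xi(t)\to0$, the set $\mathcal T\subset\R^{kd}$ of tuples $(g_1,\dots,g_k)$ with the following two properties has Gaussian measure at least $1/2$.
\begin{itemize}
\item[(i)] For every $e\in\R^d$ we have $\sum_i\langle g_i,e\rangle^2\le9d|e|^2$.
\item[(ii)] Let $S,S'\subset[k]$, and let $v=z-u\eta$ for an integer $0\le u\le2\eta^{-2}+3$. Then at most $\Phi(-v)|S||S'|+\xi k^2$ pairs $(i,j)\in S\times S'$ with $i\neq j$ satisfy $\langle g_i,g_j\rangle>v\sqrt d$.
\end{itemize}

\medskip
\noindent\textbf{Sparse tuples are far from typical.}
Put $\lambda=q-0.457$. We may assume $\lambda>0$, since otherwise \eqref{eq:sparse} is trivial. Suppose that $(x_1,\dots,x_k)$ is at Euclidean distance less than $\sqrt{2kt\lambda}$ from $\mathcal T$. We show that its density of non-edges is less than $q$.

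Write $x_i=g_i+e_i$, where $(g_i)\in\mathcal T$ and $\sum_i|e_i|^2\le2kt\lambda$. The numbers $a_i=|e_i|^2/(2\sqrt d)$ satisfy
\begin{equation}\label{eq:average}
\frac1k\sum_ia_i\le\frac{t\lambda}{\sqrt d}\le\sqrt{\pi/2}\,\lambda<2,
\end{equation}
and for every pair we have
\[
\frac{\langle x_i,x_j\rangle}{\sqrt d}\le\frac{\langle g_i,g_j\rangle}{\sqrt d}+a_i+a_j+\frac{\langle g_i,e_j\rangle+\langle g_j,e_i\rangle}{\sqrt d}.
\]
By (i), $\sum_{i,j}\langle g_i,e_j\rangle^2/d\le18kt=o(k^2)$. Hence the last fraction is at most $\eta$ for all but $o(k^2)$ exceptional pairs.

By \eqref{eq:average}, at most $2\eta k$ indices have $a_i\ge1/\eta$. Divide the remaining ones into the classes $S_u=\{i:u\eta\le a_i<(u+1)\eta\}$, for $0\le u<\eta^{-2}$. If $(i,j)\in S_u\times S_{u'}$ is a non-edge and is not exceptional, then
\[
\langle g_i,g_j\rangle/\sqrt d>z-(u+u'+3)\eta.
\]
Apply (ii) to each of the boundedly many pairs of classes. Since $\Phi$ is increasing and $\Phi'\le0.4$, the density $\nu$ of non-edges satisfies
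\[
\nu\le\frac1{k^2}\sum_{i,j}\Phi(a_i+a_j-z)+6\eta+o(1).
\]
The inequalities $1-v^2/2\le\sqrt{2\pi}\,\varphi(v)\le1$ imply that for every $a\ge0$,
\[
\Phi(a-z)\le\frac12+\frac{a-z+z^3/6}{\sqrt{2\pi}}\le0.4563+\frac{a}{\sqrt{2\pi}}.
\]
Together with \eqref{eq:average}, this gives $\nu\le0.4569+\lambda+o(1)<q$ for large $t$, uniformly in $q$.

Finally, the Gaussian isoperimetric inequality \cite{Borell,ST} states that if a set has standard Gaussian measure at least $1/2$, then the points at distance at least $L$ from it have measure at most $1-\Phi(L)\le e^{-L^2/2}$. Applying this to $\mathcal T$ with $L=\sqrt{2kt\lambda}$ proves \eqref{eq:sparse}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

We first fix $G$, then count maps into $G$ according to their density of non-edges, and only then choose $F$.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $k=\min\{\lfloor\sqrt{mt}\rfloor,d\}$, so that $k/t\to\infty$ and $m/k\to\infty$. Let $Q=\{-\eta,0,\eta,2\eta,\dots,1\}$.

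\medskip
\noindent\textbf{Choosing $G$.}
By \eqref{eq:clique}, the expected number of copies of $K_t$ in $G(M,d,z)$ is at most $M^te^{-0.39t^2}=o(1)$. Call an ordered $k$-tuple of vertices \emph{$q$-sparse} if its entries are distinct and span a density of non-edges at least $q$. By \eqref{eq:sparse} and Markov's inequality, with probability at least $1/2$ the number of $q$-sparse tuples is at most
\begin{equation}\label{eq:tuples}
2|Q|\,M^k\exp\big(-kt(q-0.457)\big)\qquad\text{for every }q\in Q.
\end{equation}
Fix an outcome $G$ that is $K_t$-free and satisfies \eqref{eq:tuples}.

\medskip
\noindent\textbf{Counting maps.}
Let $\mathcal F$ be the set of maps $f\colon[m]\to[M]$ with fibers of size at most $b$. For $f\in\mathcal F$, let $A_f$ be the $m\times m$ matrix whose $(u,v)$ entry is $0$ if $f(u)f(v)\in E(G)$, and $1$ otherwise. In particular, the entry is $1$ when $f(u)=f(v)$. Let $\nu(f)$ be the average entry of $A_f$, and partition $\mathcal F$ into the sets
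\[
\mathcal F_q=\{f\in\mathcal F:q+\eta\le\nu(f)<q+2\eta\},\qquad q\in Q.
\]
We claim that
\begin{equation}\label{eq:maps}
|\mathcal F_q|\le M^m\exp\big(-mt(q-0.457)+o(mt)\big).
\end{equation}

Fix $f\in\mathcal F_q$, and choose $k$ distinct elements of $[m]$ uniformly at random. The probability that two of them have the same image is at most $k^2(b-1)/(m-1)=O(1/t)$. The average of $A_f$ over pairs of distinct chosen elements has mean $\nu(f)+O(1/m)$. Its variance is $O(1/k)$, because disjoint pairs have covariance $O(1/m)$. By Chebyshev's inequality, the images form a $q$-sparse tuple with probability $1-o(1)$, uniformly in $f$.

Now fix $\ell=\lfloor m/k\rfloor$ disjoint blocks of size $k$ in $[m]$. The set $\mathcal F_q$ is invariant under permutations of $[m]$. Hence a uniformly random member of it sends any given block to a $q$-sparse tuple with probability $1-o(1)$. By Markov's inequality, at least half of the members do so for $(1-o(1))\ell$ of the blocks, and these blocks cover $(1-o(1))m$ elements. To count such maps, we choose this set of blocks in at most $2^\ell$ ways, apply \eqref{eq:tuples} to each chosen block, and allow $M$ values for each remaining element. Since $(4|Q|)^\ell=e^{o(mt)}$, this proves \eqref{eq:maps}.

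\medskip
\noindent\textbf{Choosing $F$.}
Take independent uniformly random permutations $\pi_1,\dots,\pi_{t/2}$ of $[m]$. Let $F$ have the edges $\{v,\pi_j(v)\}$, with loops and repetitions discarded. Its maximum degree is at most $t$. Call $f\in\mathcal F$ \emph{bad} if it sends no edge of $F$ onto an edge of $G$. This happens exactly when $A_f(v,\pi_j(v))=1$ for all $v$ and $j$, so
\[
\Pbb(f\text{ is bad})=\big(\operatorname{per}(A_f)/m!\big)^{t/2}.
\]
Br\'egman's theorem \cite{Bregman} states that a $0/1$ matrix with positive row sums $r_1,\dots,r_m$ has permanent at most $\prod_v(r_v!)^{1/r_v}$. By Stirling's formula, $(r!)^{1/r}\le r/e+o(m)$ uniformly for $1\le r\le m$, and $m!\ge(m/e)^m$. The AM--GM inequality therefore gives
\[
\frac{\operatorname{per}(A_f)}{m!}\le\prod_{v=1}^m\Big(\frac{r_v}{m}+o(1)\Big)\le\big(\nu(f)+o(1)\big)^m.
\]
Using $y\le\frac12e^{2y-1}$, we find that every $f\in\mathcal F_q$ satisfies
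\[
\Pbb(f\text{ is bad})\le\exp\Big(mt\big(q+2\eta-\tfrac12-\tfrac12\log2\big)+o(mt)\Big).
\]
When we multiply by \eqref{eq:maps}, the terms involving $q$ cancel. As $\frac12\log2>0.3465$, the expected number of bad maps is at most
\[
|Q|\exp\Big(mt\,(0.387+0.457+0.0002-0.5-0.3465)+o(mt)\Big)=\exp\big(-0.0023\,mt+o(mt)\big).
\]
This is less than $1$ for large $t$, so some choice of $F$ has no bad map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no constant $C$ worked, there would be a sequence of pairs $(\Delta,n)$ with $\Delta\to\infty$ and $n/\Delta\to\infty$ for which no suitable $H$ exists. Along this sequence, let $t$ be the even member of $\{\Delta-3,\Delta-2\}$, and let $m=n-t$. For large $\Delta$, take $G$ and $F$ from Theorem~\ref{thm:pair}.

Form $H$ from the disjoint union of $K_t$ and $F$ by adding the edges of a path through all $n$ vertices. Then $H$ is connected and has maximum degree at most $t+2\le\Delta$. By Theorem~\ref{thm:reduction},
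\[
r(H)>bM\ge\frac{n-t}{t^5}\,\lfloor e^{0.387t}\rfloor\ge1.47^{\Delta}\,n
\]
for large $\Delta$, since $\log1.47<0.386$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} Y. Attwa, A. L\'opez Vidal and P. Morris, A note on multicolour Ramsey numbers and random sphere graphs, arXiv:2602.02155.

\bibitem{Borell} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{Brandt} S. Brandt, Expanding graphs and Ramsey numbers, preprint, Freie Universit\"at Berlin, 1996.

\bibitem{Bregman} L. M. Br\'egman, Some properties of nonnegative matrices and their permanents, \emph{Soviet Math. Dokl.} 14 (1973), 945--949.

\bibitem{BE} S. A. Burr and P. Erd\H{o}s, On the magnitude of generalized Ramsey numbers for graphs, in \emph{Infinite and Finite Sets I}, North-Holland, 1975, 215--240.

\bibitem{CP} M. Campos and C. Pohoata, An update on multicolor Ramsey lower bounds, arXiv:2601.15183.

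\bibitem{CRST} V. Chv\'atal, V. R\"odl, E. Szemer\'edi and W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} 34 (1983), 239--243.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, On two problems in graph Ramsey theory, \emph{Combinatorica} 32 (2012), 513--535.

\bibitem{DSz} K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces, in \emph{Handbook of the Geometry of Banach Spaces I}, North-Holland, 2001, 317--366.

\bibitem{DS} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.

\bibitem{Erdos} P. Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{FS} U. Feige and G. Schechtman, On the optimality of the random hyperplane rounding technique for MAX CUT, \emph{Random Structures Algorithms} 20 (2002), 403--440.

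\bibitem{GRR} R. L. Graham, V. R\"odl and A. Ruci\'nski, On graphs with linear Ramsey numbers, \emph{J. Graph Theory} 35 (2000), 176--192.

\bibitem{HMS} Z. Hunter, A. Milojevi\'c and B. Sudakov, Gaussian random graphs and Ramsey numbers, arXiv:2512.17718.

\bibitem{LN} Q. Lin and L. Niu, Sharper Ramsey lower bounds from refined Gaussian estimates, arXiv:2605.25843.

\bibitem{MSX} J. Ma, W. Shen and S. Xie, An exponential improvement for Ramsey lower bounds, arXiv:2507.12926.

\bibitem{Sawin} W. Sawin, An improved lower bound for multicolor Ramsey numbers and a problem of Erd\H{o}s, \emph{J. Combin. Theory Ser. A} 188 (2022), 105579.

\bibitem{ST} V. N. Sudakov and B. S. Tsirelson, Extremal properties of half-spaces for spherically invariant measures, \emph{J. Soviet Math.} 9 (1978), 9--18.

\end{thebibliography}

\end{document}
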